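# Fields and arithmetic in ordered groups of germs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the ordered group, under composition, of germs at infinity definable in an exponentially bounded o-minimal expansion of the real field defines the sum, product and derivative of germs. The same formulas work in groups of transseries and of Hahn series. We interpret second-order arithmetic in the ordered group of germs of every o-minimal expansion of the real field that is levelled or has analytic germs, and in the pure group of transseries. For semialgebraic and subanalytic germs, we determine all definable sets.

# Introduction

**Model theory of composition** The germs at $+\infty$ of functions definable in an o-minimal expansion $\mathcal R$ of the real field form an ordered differential field $\mathcal H_{\mathcal R}$. Those that tend to $+\infty$ form an ordered group $\mathcal G_{\mathcal R}$ under composition. Hahn series and the field $\mathbb T$ of logarithmic-exponential transseries give formal groups of the same kind. The differential field $\mathbb T$ is decidable [1]. Bagayoko has proposed to develop the model theory of the groups [3], and this is the stated goal of his formal Lie correspondence [2].

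Two questions come first. How much of the field can be defined in the group? Can the theory of the group be tame? We answer both for the classical examples. The ordered group defines the whole field, with its derivation and composition law, and it interprets second-order arithmetic.

**Past results** Bagayoko isolated first-order properties common to these groups, and noted that their theories are not tame in general [3]. He also interpreted the real power map in a group of hyperseries [2, Proposition 6.10]. We know of no earlier definition of the sum or product of germs from composition and order.

Reconstruction theorems exist for Lie algebras of vector fields [17], diffeomorphism groups [9] and the Nottingham group [12]. There is a first-order theorem for homeomorphism groups [13]. Arguments on manifolds use elements with small support, which our groups lack. We use instead the approximation of commutators by Lie brackets, as in Lazard's method, and Razmyslov's observation [16] that multiplication by a Wronskian is a Lie operation on vector fields. Our definitions of the integers draw on Grigor'ev and Singer [10] and on Denef [5]. That regular fractional iterates may fail to be analytic is familiar from Écalle's work [7].

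**Outline of the paper** Section 1 fixes notation. Section 2 defines composition fields, a variant of the H-fields with composition of [3]. A composition field $K$ contains an identity element $x$ and an ordered group $\mathcal G$ that acts on $K$. Examples include $\mathcal H_{\mathcal R}$ for exponentially bounded $\mathcal R$, the field $\mathbb T$, and the Hahn field $\mathbb R((x^{\mathbb R}))$. In Section 3, we compute with elements of $\mathcal G$ that are infinitely close to $x$. The main results are proved in Section 4:

**Theorem 1 (reconstruction).** [Theorem 4.3] *Let $K,\tilde K$ be composition fields. Every isomorphism of ordered groups $\mathcal G\to\tilde{\mathcal G}$ that fixes $x+1$ is, up to conjugation by a translation, the restriction of an isomorphism of composition fields.*

**Theorem 2 (bi-interpretability).** [Theorem 4.4] *A composition field is bi-interpretable with its ordered group, using the parameters $x+1$ and $x+1/x$. The formulas do not depend on the field.*

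Section 5 gives three ways of defining the integers, and Section 6 contains the applications:

**Theorem 3 (arithmetic).** [Theorem 6.2] *Let $\mathcal R$ be an o-minimal expansion of the real field. Suppose that $\mathcal R$ is levelled, or that all germs in $\mathcal H_{\mathcal R}$ are analytic. Then $(\mathcal G_{\mathcal R},\circ,<)$ interprets second-order arithmetic. In particular, its theory is undecidable.*

The second hypothesis puts no bound on growth. The first one holds for all polynomially bounded structures, for $\mathbb R_{\mathrm{an},\exp}$ [14] and for the Pfaffian closure of the real field [3].

**Theorem 4 (transseries).** [Theorem 6.3] *The pure group $(\mathbb T^{>\mathbb R},\circ)$ is bi-interpretable with $(\mathbb T,+,\cdot,\partial,\circ)$, and it interprets second-order arithmetic. Its automorphisms are the products of inner automorphisms and automorphisms of that structure.*

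**Theorem 5 (definable sets).** [Theorem 6.5] *The ordered groups of semialgebraic germs, of globally subanalytic germs and of positive infinite Hahn series in $\mathbb R((x^{\mathbb R}))$ are bi-interpretable with second-order arithmetic.*

Lastly, for tangent to the identity Hahn series, we show that the formal Lie correspondence is definable in the ordered group (Proposition 6.6). Remark 6.7 lists the cases that we leave open. They include hyperseries.

# 1 Preliminaries

## 1.1 Ordered groups

Ordered groups are linearly ordered, and the ordering is invariant on both sides. We write $[\![f,g]\!]=f^{-1}g^{-1}fg$, and $\mathcal C(g)$ is the centraliser of $g$. Definitions and interpretations may use parameters. By *second-order arithmetic* we mean the structure $(\mathbb R,+,\cdot,\mathbb Z)$. A structure that interprets it has an undecidable theory, even without the parameters, by the essential undecidability of Robinson arithmetic.

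## 1.2 H-fields

Let $K$ be an ordered differential field with field of constants $C$. We write $f\preccurlyeq g$ if $|f|\leqslant c|g|$ for some $c\in C$. The relations $\prec$, $\asymp$ and $\sim$ have their usual meanings, and $f^\dagger=f'/f$. One calls $K$ an *H-field* if $f>C$ implies $f'>0$, and each $f\preccurlyeq1$ is the sum of a constant and an element $\prec1$.

Our H-fields are real closed and contain an element $x>C$ with $x'=1$. For non-zero $f,g$, the following standard facts hold [1, Sections 9.1 and 10.5].

**H1.** If $f\preccurlyeq1$, then $f'\prec1$.

**H2.** If $f\not\asymp1$, then $f^\dagger\succ x^{-2}$.

**H3.** If $g\preccurlyeq f\prec1$, then $f^\dagger\preccurlyeq g^\dagger$.

**H4.** If $f\succ1$, then $f^\dagger>0$. If $f\prec1$, then $f^\dagger<0$.

By **H1**, we have $f^\dagger\prec f$ when $f\succ1$, and

$$u\preccurlyeq w\neq0\ \Longrightarrow\ u'\preccurlyeq w\,(1+|w^\dagger|).\tag{1.1}$$

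## 1.3 Levels

Write $\exp_k$ and $\log_k$ for the iterates of $\exp$ and $\log$. A positive infinite germ or transseries $g$ has *level* $s\in\mathbb Z$ if $\log_{k+s}g-\log_kx\prec1$ for large $k$. An o-minimal structure is *levelled* if all elements of $\mathcal G_{\mathcal R}$ have a level [14]. It is then *exponentially bounded*: each definable germ is below some $\exp_k$. All positive infinite transseries have a level, and the level is a nondecreasing homomorphism $\mathbb T^{>\mathbb R}\to\mathbb Z$ (see [6, 8]).

# 2 Composition fields

## 2.1 Axioms

Let $K$ be an H-field. Let $\mathcal G\subseteq K^{>C}$ be a set containing $x+f$ for all $f\preccurlyeq1$, and let $\circ:K\times\mathcal G\to K$ be a map. We set $\tau=x+1$, and $\tau_c=x+c$ for $c\in C$. Consider the following axioms.

**CF1.** For $g\in\mathcal G$, the map $f\mapsto f\circ g$ is an automorphism of the ordered field $K$ that fixes $C$ pointwise and sends $x$ to $g$.

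**CF2.** The set $\mathcal G$ is a group under $\circ$, with identity $x$, and $\circ$ is a right action of $\mathcal G$ on $K$.

**CF3.** If $f'>0$, then $g\mapsto f\circ g$ is strictly increasing on $\mathcal G$.

**CF4.** If $f\neq0$, $\rho\geqslant1$, $f^\dagger\preccurlyeq\rho$ and $\rho\delta\prec1$, then $f\circ(x+\delta)-f-f'\delta\preccurlyeq f\rho^2\delta^2$.

**CF5.** If $0\neq z\prec1$, then $z\cdot(z\circ\tau)^\dagger\prec1$.

**Definition 2.1.** *A* **composition field** *is a structure $(K,\mathcal G,\circ)$ that satisfies* **CF1**–**CF5**.

These conditions are first-order. By **CF1** and **CF3**, the group $\mathcal G$ is an ordered group. By **CF3**, an element fixed by some $g\neq x$ is constant. By **CF3** and **H4**, we have

$$z\prec1\ \text{ and }\ g\leqslant h\ \Longrightarrow\ |z\circ h|\leqslant|z\circ g|.\tag{2.1}$$

**Lemma 2.2.** *If $0\neq f\not\asymp1$, then $f\circ\tau-f\succcurlyeq fx^{-5}$.*

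**Proof.** Set $\rho=1+|f^\dagger|$ and $\delta=|f^\dagger|/(x\rho^2)$, so $0<\delta<1$ and $\rho\delta\prec1$. We have $f\rho^2\delta^2\asymp f'\delta/x$. Thus **CF4** and **H2** give

$$f\circ(x+\delta)-f\sim f'\delta\asymp f\,(f^\dagger/\rho)^2/x\succcurlyeq fx^{-5}.$$

By **CF3**, we have $|f\circ\tau-f|\geqslant|f\circ(x+\delta)-f|$. □

## 2.2 Examples

**Proposition 2.3.** *Let $K\supseteq\mathbb R(x)$ be a real closed, exponentially bounded Hardy field. Suppose that $K$ is closed under composition with, and inversion of, its positive infinite germs. Then $K$ is a composition field, with $\mathcal G=K^{>\mathbb R}$.*

**Proof.** The axioms **CF1**–**CF3** are clear. In the setting of **CF4**, two applications of (1.1) give $f''\preccurlyeq f\rho^2$. Since $(1/\rho)'\prec1$ and $\delta\prec1/\rho$, we have $\rho(s+t)\sim\rho(s)$ as $s\to+\infty$, uniformly for $|t|\leqslant|\delta(s)|$. Integrating $f^\dagger\preccurlyeq\rho$ gives $f(s+t)\sim f(s)$ on the same range. So **CF4** follows from the Taylor-Lagrange formula.

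Assume that **CF5** fails for $z$. Set $F=1/|z|$ and $u=\log(F\circ\tau)$. In the Hardy field $K(u)$, we have $F\preccurlyeq u'\prec u^2$. Hence $F(s+1)\geqslant\exp(F(s)^{1/2})$ for large $s$, and then $F(s+2)\geqslant\exp F(s)$ for large $s$. Iterating, we see that $F$ is bounded by no $\exp_k$: a contradiction. □

This applies to $\mathcal H_{\mathcal R}$ for every exponentially bounded $\mathcal R$.

**Proposition 2.4.** *The field $\mathbb T$ is a composition field, with $\mathcal G=\mathbb T^{>\mathbb R}$.*

**Proof.** For **CF1**–**CF3**, see [6, 11] and [3]. We use Taylor's formula [11, 4]: if $\delta\prec1$ and $\mathfrak m^\dagger\delta\prec1$ for all monomials $\mathfrak m$ in the support of $f$, then $f\circ(x+\delta)=\sum_nf^{(n)}\delta^n/n!$.

Let $f,\rho$ and $\delta\neq0$ be as in **CF4**. Let $w$ be the dominant monomial of $f\rho^2\delta^2$. Write $f=f_1+f_2$, where $f_2$ consists of the terms $\prec w$. We have $(\rho\delta)^\dagger\delta=\rho^\dagger\delta+\delta'\prec1$. By **H1** and **H3** applied to $\mathfrak m/f$, each monomial $\mathfrak m$ with $w\preccurlyeq\mathfrak m\preccurlyeq f$ satisfies $\mathfrak m^\dagger\delta\prec1$. So Taylor's formula applies to $f_1$ and to $w$.

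By (1.1), we have $f_1^{(n)}\preccurlyeq f\rho^n$ for all $n$, whence $f_1\circ(x+\delta)-f_1-f_1'\delta\preccurlyeq w$. In the same way $w\circ(x+\delta)\sim w$. Thus $f_2\circ(x+\delta)$, $f_2$ and $f_2'\delta$ are all $\preccurlyeq w$. This proves **CF4**.

For **CF5**, set $F=1/|z|$ and $u=\log(F\circ\tau)$. The level of $u^2$ is one less than that of $F$, so $u'\prec u^2\prec F$. □

**Example 2.5.** The axioms **CF3**–**CF5** pass to sub-H-fields. So $\mathbb R((x^{\mathbb R}))$ is a composition field, both for the group of its positive infinite elements and for the group $\mathcal P=\{x+\delta:\delta\prec x\}$ of [2, Example 5.28]. The same applies to flat transseries and their group $\mathcal T$ of [2, Example 4.12].

# 3 Infinitesimal elements

Fix a composition field $K$, and an ultrapower $K^*$ in which

$$\mathfrak t=\{a\in K^*:|a|<K^{>0}\}$$

is non-zero. Then $K^*$ is a composition field. Its constants are bounded by $x$, so all elements of $\mathfrak t$ are $\prec1$. The set $x+\mathfrak t$ consists of the elements of $\mathcal G^*$ that lie between $\mathcal G^{<x}$ and $\mathcal G^{>x}$. It is therefore a convex subgroup normalised by $\mathcal G$.

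We transport its structure to $\mathfrak t$. So the group law is

$$a*b=b+a\circ(x+b).$$

The commutator for this law is written $[\![a,b]\!]$. For $g\in\mathcal G$, we set $a^g=g^{-1}\circ(x+a)\circ g-x$. Note that $a^\tau=a\circ\tau$.

## 3.1 Scales

For $z\in\mathfrak t\setminus\{0\}$, let

$$\mathfrak n_z=\{a\in K^*:|a|^n\leqslant|z|\text{ for some }n\geqslant1\}\subseteq\mathfrak t.$$

Fix a positive $\varepsilon\in\mathfrak t$, and set

$$\mathfrak n=\mathfrak n_\varepsilon,\qquad V=\{q\in K^*:|q|^n\varepsilon\leqslant1\text{ for all }n\},\qquad W=\{z\in\mathfrak n\setminus\{0\}:\varepsilon\circ\tau\in\mathfrak n_z\}.$$

Then $V$ is a convex valuation ring containing $K$, with maximal ideal $\mathfrak n=\bigcup_n\varepsilon^{1/n}V$. By (2.1), the set $W$ contains $\varepsilon$ and $\varepsilon\circ\tau$. It is closed under products, under taking real roots, and under multiplication by $V^\times$.

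**Lemma 3.1.** *Let $z\in W$. Then $z^\dagger\in V$, and both $zV$ and $z\mathfrak n$ are closed under derivation. For $a\in zV$ and $b\in\mathfrak n$, we have*

$$a\circ(x+b)\in a+a'b+zb^2V.\tag{3.1}$$

**Proof.** Applying **CF5** to each $\varepsilon^{1/n}$ gives $(\varepsilon\circ\tau)^\dagger\in V$. By **H3**, we get $y^\dagger\in V$ for all $y\in W$. Each element of $zV$ is a difference of two elements of $zV^\times\subseteq W$. So $zV$ is closed under derivation, and so is $z\mathfrak n=\bigcup_nz\varepsilon^{1/n}V$. By linearity, it suffices to prove (3.1) for $a\in zV^\times$. This is **CF4** with $\rho=1+|a^\dagger|$. □

In particular,

$$a*b\in a+b(1+\mathfrak n)\qquad\text{for all }a,b\in\mathfrak n.\tag{3.2}$$

**Lemma 3.2.** *For $z\in W$, the sets $\mathfrak n$, $zV$ and $z\mathfrak n$ are convex subgroups of $(\mathfrak t,*)$. In $zV$, the left cosets of $z\mathfrak n$ for $*$ are its additive cosets, and $*$ induces addition on $zV/z\mathfrak n$. Every convex subgroup of $(\mathfrak t,*)$ is closed under $a\mapsto-a$.*

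**Proof.** Let $0\neq a\in\mathfrak n$. By (3.2), the element $a*(-2a)$ has the sign of $-a$. So the inverse of $a$ lies between $0$ and $-2a$, and by (3.2) it lies in $-a(1+\mathfrak n)$. The first two statements now follow from (3.2). For the last one, take $\varepsilon=|a|$ and note that $-a$ lies between $0$ and the inverse of $a*a$. □

## 3.2 Commutators

We use the Lie bracket $[a,b]=a'b-ab'$, which is opposite to the usual one.

**Lemma 3.3.** *Let $y,z\in W$. For $a\in yV$ and $b\in zV$, we have*

$$[\![a,b]\!]\in[a,b]+yz\mathfrak n\subseteq yzV.$$

*If $y\not\asymp z$, then $[\![y,z]\!]\in yzV^\times$.*

**Proof.** By (3.1), we have

$$a*b-b*a=(a\circ(x+b)-a)-(b\circ(x+a)-b)\in[a,b]+yz\mathfrak n.$$

Since $a*b=(b*a)*[\![a,b]\!]$, the left-hand side lies in $[\![a,b]\!](1+\mathfrak n)$ by (3.2). This gives the first statement. For the second one, note that $[y,z]=yz\,(y/z)^\dagger$. The last factor lies in $V$ by Lemma 3.1, and it is a unit by **H2**. □

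Consider the group word

$$\Sigma(a,b,c,z)=[\![[\![a,b]\!],[\![c,z]\!]]\!]*[\![[\![b,c]\!],[\![a,z]\!]]\!]*[\![[\![c,a]\!],[\![b,z]\!]]\!].$$

Let $\operatorname{Wr}(a,b,c)$ be the Wronskian of $a,b,c$.

**Lemma 3.4.** *For $u,z\in W$ and $a,b,c\in uV$, we have $\Sigma(a,b,c,z)\in2\operatorname{Wr}(a,b,c)\,z+u^3z\mathfrak n$.*

**Proof.** By Lemmas 3.1–3.3, the word is congruent modulo $u^3z\mathfrak n$ to the cyclic sum of $[[a,b],[c,z]]$. With $p=ab'-a'b$, we have

$$[[a,b],[c,z]]=-pcz''+pc''z+p'cz'-p'c'z.$$

The cyclic sums of $pc$ and $p'c$ are determinants with a repeated row, so they vanish. Those of $pc''$ and $p'c'$ are $\operatorname{Wr}(a,b,c)$ and $-\operatorname{Wr}(a,b,c)$. □

## 3.3 Conjugates

**Lemma 3.5.** *For $g\in\mathcal G$ and $z\in\mathfrak t\setminus\{0\}$, we have $z^g\in\dfrac{z\circ g}{g'}\,(1+\mathfrak n_{z\circ g})$.*

**Proof.** The element $y=z^g$ lies in $\mathfrak t$, and $g\circ(x+y)=g+z\circ g$. By **CF4**, we have $z\circ g=g'y(1+\kappa y)$, where $|\kappa|$ is bounded by an element of $K$. So $\kappa y\in\mathfrak n_y=\mathfrak n_{z\circ g}$. □

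# 4 Reconstruction

Let $K,\tilde K$ be composition fields, and let $\Phi:\mathcal G\to\tilde{\mathcal G}$ be an isomorphism of ordered groups with $\Phi(\tau)=\tau$. We take ultrapowers with respect to the same ultrafilter, and extend $\Phi$ to them. For $a\in\mathfrak t$, or $a\in K^*$ with $0\leqslant a\leqslant1$, set

$$\varphi(a)=\Phi(x+a)-x.$$

Then $\varphi$ is an isomorphism of ordered groups $(\mathfrak t,*)\to(\tilde{\mathfrak t},*)$, and $\varphi(a^g)=\varphi(a)^{\Phi(g)}$ for $g\in\mathcal G$. We fix a positive $\varepsilon\in\mathfrak t$. The objects attached to $\tilde\varepsilon=\varphi(\varepsilon)$ are denoted $\tilde{\mathfrak n}$, $\tilde V$ and $\tilde W$.

## 4.1 Invariance of scales

**Lemma 4.1.** *We have $\varphi(\mathfrak n)=\tilde{\mathfrak n}$ and $\varphi(W)=\tilde W$. For $y,z\in W$, we have*

$$\varphi(z\mathfrak n)=\varphi(z)\tilde{\mathfrak n},\qquad\varphi(zV)=\varphi(z)\tilde V,\qquad\varphi(yz)\tilde V=\varphi(y)\varphi(z)\tilde V.$$

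**Proof.** We first show that $\varphi(\mathfrak n_z)=\mathfrak n_{\varphi(z)}$ for all $z\in\mathfrak t\setminus\{0\}$. Apply Lemma 3.3 with $|z|$ in the role of $\varepsilon$. It shows that the commutators of $|z|^r$ and $|z|^{2r}$, for small rational $r>0$, are cofinal in $\mathfrak n_z$. So each positive element $a$ of the convex subgroup $\mathfrak m=\varphi(\mathfrak n_z)$ is bounded by a commutator $[\![b,c]\!]$ with $b,c\in\mathfrak m$.

Set $\eta=\max(|b|,|c|)\in\mathfrak m$. Lemma 3.3, with $\eta$ in the role of $\varepsilon$, gives $[\![b,c]\!]\leqslant\eta^{3/2}$. Thus $a^{2/3}\in\mathfrak m$. Since $|\varphi(z)|\in\mathfrak m$, we get $\mathfrak m\supseteq\mathfrak n_{\varphi(z)}$. The same argument for $\varphi^{-1}$ gives equality.

In particular $\varphi(\mathfrak n)=\tilde{\mathfrak n}$. As $\varphi(\varepsilon\circ\tau)=\varphi(\varepsilon^\tau)=\tilde\varepsilon\circ\tau$, we also get $\varphi(W)=\tilde W$.

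Let $z\in W$. By Lemma 3.3, we have $[\![\mathfrak n,z]\!]\subseteq z\mathfrak n$, and $[\![\varepsilon^{1/n},z]\!]\in\varepsilon^{1/n}zV^\times$ for large $n$. So $z\mathfrak n$ is the smallest convex subgroup containing $[\![\mathfrak n,z]\!]$. Moreover,

$$zV=z\mathfrak n\cup\{y\in W:z\notin y\mathfrak n\}.$$

Both descriptions are preserved by $\varphi$.

Lastly, choose $y_1\in\{y,xy\}$ with $y_1\not\asymp z$. Then $[\![y_1,z]\!]\in yzV^\times$ and $\varphi(y_1)\in\varphi(y)\tilde V$. Hence

$$\varphi(yz)\tilde V=[\![\varphi(y_1),\varphi(z)]\!]\tilde V\subseteq\varphi(y)\varphi(z)\tilde V.$$

The reverse inclusion follows by applying this to $\varphi^{-1}$. □

## 4.2 The residue field

**Proposition 4.2.** *For $q\in V$ and $z\in W$, the class $\vartheta(q)$ of $\varphi(qz)/\varphi(z)$ in $\tilde V/\tilde{\mathfrak n}$ does not depend on $z$. The map $\vartheta$ is a ring homomorphism with kernel $\mathfrak n$.*

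**Proof.** Let $w\in W$, and write $w=4u^3$ with $u\in W$. Set $(a,b,c)=(u,ux,ux^2)$, so $2\operatorname{Wr}(a,b,c)=w$. Define

$$\hat w=2\operatorname{Wr}(\varphi(a),\varphi(b),\varphi(c)).$$

For $z\in W$, Lemma 3.4 gives $\Sigma(a,b,c,z)\in wz+wz\mathfrak n$. By Lemmas 3.2 and 4.1, the image of this element under $\varphi$ lies in $\varphi(wz)+\varphi(wz)\tilde{\mathfrak n}$. On the other hand, that image is $\Sigma(\varphi(a),\varphi(b),\varphi(c),\varphi(z))$. By Lemma 3.4 in $\tilde K^*$, it lies in

$$\hat w\,\varphi(z)+\varphi(u)^3\varphi(z)\tilde{\mathfrak n}=\hat w\,\varphi(z)+\varphi(wz)\tilde{\mathfrak n}.$$

Thus $\hat w\neq0$, and $\varphi(wz)/\varphi(z)\in\hat w(1+\tilde{\mathfrak n})$ for all $z\in W$. For $q\in V^\times$, it follows that

$$\frac{\varphi(qz)}{\varphi(z)}=\frac{\varphi(wqz)/\varphi(z)}{\varphi(wqz)/\varphi(qz)}\in\frac{\widehat{wq}}{\hat w}\,(1+\tilde{\mathfrak n}).$$

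The right-hand side does not involve $z$. By Lemma 4.1, the left-hand side is a unit. For $q\in\mathfrak n$, the same lemma shows that the class is zero for all $z$. So $\vartheta$ is well-defined, with kernel $\mathfrak n$.

It is additive by Lemma 3.2. For units $q_1,q_2$, computing $\vartheta(q_1)$ at $q_2z$ and $\vartheta(q_2)$ at $z$ gives $\vartheta(q_1q_2)=\vartheta(q_1)\vartheta(q_2)$. If one factor lies in $\mathfrak n$, then both sides vanish. □

## 4.3 Isomorphisms

**Theorem 4.3.** *There are a constant $c\in\tilde K$ and an isomorphism of composition fields $\theta:K\to\tilde K$ such that*

$$\Phi(g)=\tau_c^{-1}\circ\theta(g)\circ\tau_c\qquad\text{for all }g\in\mathcal G.$$

*If $\Phi$ also fixes $x+1/x$, then $c=0$.*

**Proof.** Congruences below are modulo $\tilde{\mathfrak n}$. Set $X=\varphi(x\varepsilon)/\tilde\varepsilon$, so $\vartheta(x)\equiv X$.

Let $g\in\mathcal G$ with $x\leqslant g\leqslant\tau$, and set $h=\Phi(g)$, so $x\leqslant h\leqslant\tau$. By (2.1), we have $\varepsilon\circ\tau\leqslant\varepsilon\circ g\leqslant\varepsilon$. Lemma 3.5 and (2.1) then give $\varepsilon^g\in W$ and $(x\varepsilon)^g/\varepsilon^g\in g(1+\mathfrak n)$. We compute $\vartheta(g)$ at $z=\varepsilon^g$, and use Lemma 3.5 in $\tilde K^*$:

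$$\vartheta(g)\equiv\frac{\varphi((x\varepsilon)^g)}{\varphi(\varepsilon^g)}=\frac{(X\tilde\varepsilon)^h}{\tilde\varepsilon^h}\equiv X\circ h.\tag{4.1}$$

For $g=\tau$, this reads $X\circ\tau\equiv X+1$. Choose a constant $c_0\in\tilde K^*$ such that $r=X-x-c_0$ satisfies $r\not\asymp1$. Then $r\circ\tau-r\in\tilde{\mathfrak n}$, so $r\in\tilde{\mathfrak n}$ by Lemma 2.2. By (2.1), also $r\circ h\in\tilde{\mathfrak n}$. So (4.1) becomes $\vartheta(g)\equiv\Phi(g)+c_0$. Subtracting the case $g=x$, we obtain

$$\vartheta(\delta)\equiv\varphi(\delta)\qquad\text{for all }\delta\in K\text{ with }0\leqslant\delta\leqslant1.$$

The field $\tilde K$ embeds into $\tilde V/\tilde{\mathfrak n}$, and each of $K,\tilde K$ is generated by its unit interval. So $\vartheta$ restricts to a field isomorphism $\theta_0:K\to\tilde K$ that agrees with $\varphi$ on $[0,1]$. It preserves the ordering, since the fields are real closed. The element $c=\theta_0(x)-x\in\tilde K$ is congruent to $c_0$. Its derivative lies in $\tilde K\cap\tilde{\mathfrak n}=\{0\}$, so $c$ is constant.

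Now let $g\in\mathcal G$ be arbitrary, and let $f\in K^{>0}$. The extension of $\theta_0$ to $K^*$ agrees with $\varphi$ on the positive elements of $\mathfrak t$. Hence

$$\theta_0\!\left(\frac{(f\varepsilon)^g}{\varepsilon^g}\right)=\frac{(\theta_0(f)\,\tilde\varepsilon)^{\Phi(g)}}{\tilde\varepsilon^{\Phi(g)}}.$$

By Lemma 3.5, the two sides lie in $\theta_0(f\circ g)(1+\tilde{\mathfrak t})$ and $(\theta_0(f)\circ\Phi(g))(1+\tilde{\mathfrak t})$ respectively. Therefore

$$\theta_0(f\circ g)=\theta_0(f)\circ\Phi(g),$$

and this extends to all $f\in K$.

Define $\theta(f)=\theta_0(f)\circ\tau_c^{-1}$. Then $\theta(x)=x$ and $\theta(g)=\tau_c\circ\Phi(g)\circ\tau_c^{-1}$, whence $\theta(f\circ g)=\theta(f)\circ\theta(g)$. By **CF4**, the derivative $f'$ is the limit of $(f\circ(x+\delta)-f)/\delta$ as $\delta\to0^+$ in the order topology. So $\theta$ commutes with derivation. Finally, $\Phi(x+1/x)=x+1/(x+c)$, which gives the last statement. □

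## 4.4 Bi-interpretability

Let $\mathcal L$ be the language of ordered groups with constant symbols for $x+1$ and $x+1/x$.

**Theorem 4.4.** *For each formula $\psi(\bar y)$ in the language of composition fields, there is an $\mathcal L$-formula that defines in $\mathcal G$ the set $\{\bar g\in\mathcal G^n:K\vDash\psi(\bar g)\}$, for all composition fields $K$. Thus $K$ and $\mathcal G$ are uniformly bi-interpretable.*

**Proof.** Let $\bar g\in\mathcal G^n$ and $\bar h\in\tilde{\mathcal G}^n$ have the same $\mathcal L$-type. By the Keisler-Shelah theorem [18], the structures $(\mathcal G,\bar g)$ and $(\tilde{\mathcal G},\bar h)$ have isomorphic ultrapowers. By Theorem 4.3, the isomorphism extends to the corresponding ultrapowers of $K$ and $\tilde K$. So $\psi(\bar g)$ holds if and only if $\psi(\bar h)$ holds. The first statement follows by compactness.

Every element of $K$ has the form $(g_1-g_2)/(g_3-x)$ with $g_1,g_2,g_3\in[x,\tau]$ and $g_3\neq x$. By the first statement, equality, the ordering and all operations on such codes are $\mathcal L$-definable. So is the relation saying that a triple codes a given element of $\mathcal G$. In the other direction, $\mathcal G$ and the coding map are definable in $K$. □

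# 5 Defining the integers

In Sections 5.1 and 5.2, $K$ is a composition field with constants $\mathbb R$. Suppose that $u\neq0$ satisfies $xu'=ru$ with $r\in\mathbb R$. By **H4**, we have $u\preccurlyeq x^n$ for every integer $n>r$.

## 5.1 Fields without logarithm

The following resonance argument is close to one of Grigor'ev and Singer [10]. Write $J=\{y'+a:y\in K,\ a\prec1/x\}$. This is a definable real subspace of $K$.

**Proposition 5.1.** *If no $y\in K$ satisfies $y'\sim1/x$, then $\mathbb Z$ is definable in $K$.*

**Proof.** The hypothesis says that $1/x\notin J$. Let $u\neq0$ satisfy $xu'=ru$, and let $n\in\mathbb N$ with $n>r$. We have

$$\frac u{x-1}\equiv\sum_{j=0}^nux^{-1-j}\pmod J.$$

For $j\neq r$, the term of index $j$ is the derivative of $ux^{-j}/(r-j)$. For $j=r$, it is a non-zero real multiple of $1/x$. So $r\in\mathbb N$ if and only if there is a $u\neq0$ with $xu'=ru$ and $u/(x-1)\notin J$. □

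## 5.2 Cyclic centralisers

**Proposition 5.2.** *If some $g\in\mathcal G\setminus\{x\}$ has a cyclic centraliser, then $\mathbb Z$ is definable in $K$.*

**Proof.** Replacing $g$ by a generator, we may assume that $\mathcal C(g)=g^{\mathbb Z}$. Set $\sigma f=f\circ g$ and $\Delta=\sigma-1$. The kernel of $\Delta$ is $\mathbb R$. We distinguish three cases.

*Case 1: some $A\in K$ satisfies $\Delta A\sim1$.* Then $A\circ g^k-A-k\prec1$ for all $k\in\mathbb Z$. So $\mathbb Z$ is the set of reals that are infinitely close to $A\circ h-A$ for some $h\in\mathcal C(g)$.

*Case 2: some $m\in K$ is not in $\Delta K+\mathbb R$.* We adapt Denef's argument [5]. The solutions of $\Delta f=m\circ g^k-m$ are the elements of $\frac{\sigma^k-1}{\sigma-1}m+\mathbb R$. They lie in $km+\Delta K+\mathbb R$. So a real $t$ is an integer if and only if there are $h\in\mathcal C(g)$ and $f\in K$ with

$$\Delta f=m\circ h-m\qquad\text{and}\qquad f-tm\in\Delta K+\mathbb R.$$

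*Case 3: neither holds.* Then $K=\Delta K\oplus\mathbb R$. The projection $\pi:K\to\mathbb R$ is definable. It vanishes on each $f\prec1$, for otherwise $f-\pi(f)\in\Delta K$ would put us in Case 1.

For $u\neq0$ with $xu^\dagger\in\mathbb R$, choose $n\in\mathbb N$ with $u\preccurlyeq x^n$. For real $\lambda$, we have

$$P_u(\lambda):=\pi\!\left(\frac u{1-\lambda/x}\right)=\sum_{j=0}^n\pi(ux^{-j})\,\lambda^j.$$

So $(P_u)_u$ is a definable family of real polynomial functions, and $P_{x^n}$ has degree $n$. The degree of a non-zero $P_u$ is definable, being the limit of $\lambda(P_u(\lambda+1)-P_u(\lambda))/P_u(\lambda)$ as $\lambda\to+\infty$. The set of these degrees is $\mathbb N$. □

## 5.3 Analytic germs

We now drop all growth conditions. Consider the entire functions

$$F(z)=\exp(\exp(z^2)),\qquad\beta(z)=\exp(-F(z)),\qquad g(z)=z+1+\beta(z).$$

In this subsection, exponents of $g$ denote iterates.

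**Lemma 5.3.** *Let $h$ be a real analytic germ at $+\infty$ that commutes with $g$. If $h-x$ tends to $t\in\mathbb R$, then $t\in\mathbb Z$.*

**Proof.** Assume not. Composing $h$ with an iterate of $g$, we may assume that $0<t<1$.

Set $r(s)=e^{-s^2}/(2s)$. As $s\to+\infty$, we have $\exp((s+r(s)w)^2)=e^{s^2}+w+o(1)$, uniformly for $w$ in compact subsets of $\mathbb C$. Hence

$$\log|\beta(s+r(s)w)|=-F(s)\,(\operatorname{Re}e^w+o(1)).\tag{5.1}$$

On $|w|\leqslant1$, the function $\operatorname{Re}e^w$ has a positive minimum. By Cauchy's estimate, there is an $s_0\geqslant10$ such that for $s\geqslant s_0$, we have

$$|\beta|\leqslant e^{-s}\quad\text{and}\quad|\beta'|\leqslant e^{-s}\qquad\text{on the disc }D_s=\{|z-s|\leqslant r(s)/2\}.\tag{5.2}$$

Fix $x_0>s_0$ with $h(x_0)>x_0$ and $h'(x_0)>0$, such that $h$ is analytic and commutes with $g$ on $(x_0-1,+\infty)$. Set $x_n=g^n(x_0)$ and $y_n=g^n(h(x_0))=h(x_n)$. Then $y_n-x_n\to t$ and $x_{n+1}-y_n\to1-t$. So, with $\rho_N=r(y_N)$, we have

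$$\rho_N/r(x_N)\to0,\qquad\rho_N/r(y_{N-1})\to0,\qquad F(x_{N+1})/F(y_N)\to+\infty.\tag{5.3}$$

Set $\lambda=h'(x_0)\prod_{n\geqslant0}(1+\beta'(y_n))>0$ and $B=2\pi/\lambda$. For $|w|\leqslant B$, write $z=x_0+\rho_Nw$. For large $N$, the function

$$\Psi_N(w)=g^{N+1}(h(z))-g^{N+1}(z)-t$$

is holomorphic on a neighbourhood of that disc.

By (5.2), (5.3) and induction on $n$, for large $N$ and all $n\leqslant N$ we have

$$|g^n(z)-x_n|\leqslant2B\rho_N\qquad\text{and}\qquad|g^n(h(z))-y_n|\leqslant4Bh'(x_0)\rho_N.$$

Indeed, these bounds keep $g^n(z)$ in $D_{x_n}$ for $n\leqslant N$, and $g^n(h(z))$ in $D_{y_n}$ for $n<N$. On these discs, the bounds $1+e^{-x_n}$ for $|g'|$ have product less than $2$. By dominated convergence in the chain rule, $(g^N\circ h)'(z)\to\lambda$ uniformly. Thus, uniformly in $w$,

$$g^N(h(z))=y_N+\rho_N(\lambda w+o(1))\qquad\text{and}\qquad\Psi_N(w)=\beta(g^N(h(z)))+o(1).$$

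By (5.1), there is a constant $M$ such that for large $N$,

$$\log|\Psi_N|\leqslant MF(y_N)\ \text{ on }|w|\leqslant B,\qquad\log|\Psi_N(i\pi/\lambda)|\sim F(y_N).\tag{5.4}$$

Now let $w\in[0,B]$ be real. Then $g^n(h(z))-g^n(z)=h(g^n(z))-g^n(z)$ tends to $t$ as $n\to+\infty$. Therefore

$$\Psi_N(w)=\sum_{n>N}\big(\beta(g^n(z))-\beta(g^n(h(z)))\big).$$

For large $N$, both arguments are at least $x_n$. As $\beta$ is decreasing, we get $|\Psi_N(w)|\leqslant2\beta(x_{N+1})$.

Let $\omega>0$ be the harmonic measure of the slit $[0,B]$ in the disc $|w|<B$, seen from $i\pi/\lambda$. The two-constants theorem gives

$$\log|\Psi_N(i\pi/\lambda)|\leqslant\omega\,(\log2-F(x_{N+1}))+MF(y_N).$$

By (5.3), the right-hand side tends to $-\infty$. This contradicts (5.4). □

**Proposition 5.4.** *Let $K\supseteq\mathbb R(x,\exp)$ be a Hardy field of analytic germs, closed under composition with, and inversion of, its positive infinite germs. Then $(K^{>\mathbb R},\circ,<)$ interprets second-order arithmetic.*

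**Proof.** A germ in $K$ that is invariant under $\tau$ or under $2x$ is constant. So $\mathcal C(\tau)$ is the group of translations, and $\mathcal C(2x)$ is the group of positive dilations. Conjugation of the first by the second defines the real field on $\mathcal C(\tau)$. By Lemma 5.3, a real $t$ is an integer if and only if some $h\in\mathcal C(g)$ satisfies $\tau_{t-\eta}<h<\tau_{t+\eta}$ for all real $\eta>0$. □

**Remark 5.5.** A square root of $g$ in such a group would commute with $g$ and have the form $x+1/2+o(1)$. So $g$ has none. Unlike the group of hyperseries of [2, Section 6.4], these groups are never exponential groups, even over $\mathbb Q$.

# 6 Applications

## 6.1 Germs in o-minimal structures

**Lemma 6.1.** *Let $K$ be $\mathbb T$, or $\mathcal H_{\mathcal R}$ for a levelled $\mathcal R$ that defines $\exp$. Then $\mathcal C(\exp)$ is generated by $\exp$.*

**Proof.** Let $h\in\mathcal C(\exp)$ have level $s$. For large $k$, we have

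$$\log_s\circ h=\log_{k+s}\circ h\circ\exp_k=x+\delta\qquad\text{with }\delta\prec1.$$

As $x+\delta$ commutes with $\exp$, we get $\delta\circ\exp=e^x(e^\delta-1)$. If $\delta\neq0$, then the right-hand side is $\succ\delta$, which contradicts (2.1). So $h=\exp_s$. □

**Theorem 6.2.** *Let $\mathcal R$ be an o-minimal expansion of the real field which is levelled, or whose definable germs at $+\infty$ are analytic. Then $(\mathcal G_{\mathcal R},\circ,<)$ interprets second-order arithmetic.*

**Proof.** By Miller's dichotomy [15], either $\mathcal R$ is polynomially bounded or it defines $\exp$.

In the first case, $\mathcal H_{\mathcal R}$ is a composition field by Proposition 2.3. It contains no $y$ with $y'\sim1/x$, since the compositional inverse of $y$ would not be polynomially bounded. We conclude with Proposition 5.1 and Theorem 4.4.

Suppose that $\mathcal R$ defines $\exp$. If it is levelled, then we apply Proposition 2.3, Lemma 6.1, Proposition 5.2 and Theorem 4.4. If its germs are analytic, then we apply Proposition 5.4. □

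## 6.2 Transseries

We use the solvability of Abel's equation in $\mathbb T$: every transseries $g>x$ of level $0$ is conjugate to $\tau$ in $\mathbb T^{>\mathbb R}$ [8].

**Theorem 6.3.** *The pure group $(\mathbb T^{>\mathbb R},\circ)$ is bi-interpretable with the composition field $\mathbb T$, and it interprets second-order arithmetic. Each of its automorphisms is the product of an inner automorphism and an automorphism of the composition field.*

**Proof.** Let $D$ be the conjugacy class of $\tau$. The elements of level $0$ form the definable set $N=D\cup D^{-1}\cup\{x\}$. If $g$ has positive level, then $(g-x)'>0$, so $g\circ\tau>\tau\circ g$ by **CF3**. If $g$ has negative level, then the reverse inequality holds. Since commutators have level $0$, the positive cone is

$$D\cup\{g\notin N:g\tau g^{-1}\tau^{-1}\in D\}.$$

So the ordering is definable from $\tau$. The first sentence now follows from Theorem 4.4, Lemma 6.1 and Proposition 5.2.

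Let $\Phi$ be an automorphism of the group, and set $\mu=2x$. We have $\mu\tau\mu^{-1}=\tau^2$, so $\tau$ is a commutator and $\Phi(\tau)\in D\cup D^{-1}$. After a conjugation, we may assume that $\Phi(\tau)=\tau^{\pm1}$.

In both cases $\Phi(\mu)\circ\tau=\tau^2\circ\Phi(\mu)$. So $\Phi(\mu)-2x$ is constant, and $\Phi(\mu)\in D$. As $\mu\in D$, this gives $\Phi(D)=D$, whence $\Phi(\tau)=\tau$. Thus $\Phi$ preserves the ordering, and Theorem 4.3 applies. □

**Corollary 6.4.** *The Lie algebra $\mathbb T\partial$ of vector fields is interpretable in the group $\mathbb T^{>\mathbb R}$. The group is not interpretable in the Lie algebra.*

**Proof.** The Lie algebra is definable in the differential field $\mathbb T$, which gives the first statement. That field is NIP [1, Chapter 16], so it does not interpret arithmetic. □

## 6.3 Definable sets

Semialgebraic and globally subanalytic germs at $+\infty$ are identified with algebraic and convergent real Puiseux series in $1/x$, respectively. A series in $\mathbb R((x^{\mathbb R}))$ has countable support. So it can be coded by a real number that codes a list of its exponents and coefficients.

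**Theorem 6.5.** *Let $K$ be the field of algebraic Puiseux series, the field of convergent Puiseux series, or $\mathbb R((x^{\mathbb R}))$. Then $\mathcal G=(K^{>\mathbb R},\circ,<)$ is bi-interpretable with second-order arithmetic. A subset of $\mathcal G^n$ is definable if and only if its set of codes is projective.*

**Proof.** By Theorem 4.4, we may work in $K$, where $\mathbb Z$ is definable by Proposition 5.1. When $x^r$ lies in $K$, it is the unique $u\neq0$ with $xu'=ru$ and $u\circ x^2=u^2$.

A series lies in the set $J$ of Section 5.1 if and only if its coefficient of $1/x$ vanishes. In the Hahn field, this follows by termwise integration. In the Puiseux fields, it suffices to integrate the finitely many terms $\succ1/x$. So the coefficient of $x^r$ in $f$ is the unique real $c$ with $(f/x^r-c)/x\in J$, and it is $0$ if $x^r\notin K$. Hence the relation "$s$ codes $f$" is definable in $K$.

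Conversely, the conditions on a list of terms that characterise elements of $K$ are expressible in $(\mathbb R,+,\cdot,\mathbb Z)$. Each coefficient of a sum, product, derivative or composite is a finite sum of explicit expressions in the given exponents and coefficients. So the operations on codes are definable there too, as is the map sending a real to its codes as a constant series. This gives the bi-interpretation. The definable sets of $(\mathbb R,+,\cdot,\mathbb Z)$ are the projective sets. □

For instance, the semialgebraic germs form a definable subgroup of the ordered group of globally subanalytic germs.

## 6.4 The formal Lie correspondence

Let $K=\mathbb R((x^{\mathbb R}))$ and $L=\{\xi\in K:\xi\prec x\}$. The formal Lie correspondence sends $\xi\in L$ to the series $g=\exp(\xi\partial)(x)$, and this is a bijection $L\to\mathcal P$ [2, Example 5.28]. We have $\exp(\xi\partial)(f)=f\circ g$ for all $f\in K$. On the group side, the sum and bracket of $L$ are given by infinite products of commutators.

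**Proposition 6.6.** *The sum, bracket and real power map that $\mathcal P$ inherits from $L$ are definable in $(\mathcal P,\circ,<)$, where real exponents are represented by translations. This ordered group interprets second-order arithmetic.*

**Proof.** Let $\xi\neq0$ and $g=\exp(\xi\partial)(x)$. As $\xi'\prec1$, we have $g-x\sim\xi$. As $\exp(\xi\partial)$ commutes with $\xi\partial$, we have $\xi\circ g=g'\xi$. The ratio of two non-zero solutions of this equation is fixed by $g$, hence constant. So these two conditions determine $\xi$, and the bijection $L\to\mathcal P$ is definable in the composition field. We conclude with Theorem 4.4 and Proposition 5.1. □

**Remark 6.7.** Three cases remain open.

- The axiom **CF5** fails for hyperseries. So Theorem 4.4 does not apply to them, and we do not know whether their group is decidable.
- Theorem 4.4 applies to the group $\mathcal T$ of flat transseries, but none of the criteria of Section 5 does.
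- Theorem 6.2 says nothing about an o-minimal structure that is not levelled and also defines non-analytic germs.
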